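# Optimal decay from the scaling vector field, and global solutions of cubic crystal optics in biaxial media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klainerman and Wang proved decay estimates for the wave equation that use only translations and the scaling vector field. They applied them to cubic semilinear anisotropic wave systems, and left open the case of biaxial crystals. We find the optimal pointwise weight in such estimates for every constant-coefficient symmetric hyperbolic system on $\mathbb R^{1+3}$. For the wave equation this removes their loss in the exponent and uses one vector field fewer. For a biaxial crystal it shows that estimates of this type give exactly $t^{-1/4}$ decay. By a different method we find the sharp $L^{p'}\to L^p$ decay rate in a biaxial crystal for every $p\ge2$. We then prove small-data global existence and scattering for the quasilinear Maxwell equations with cubic (Kerr) nonlinearity in an arbitrary crystal, with no null condition.

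## 1. Introduction

### 1.1 Setting

Let $A^1,A^2,A^3$ be real symmetric $d\times d$ matrices, and put
$$L=\partial_t+\sum_jA^j\partial_j,\qquad A(\xi)=\sum_jA^j\xi_j,\qquad U(t)=e^{-itA(-i\nabla)}.$$
Let $\mathbb P(\xi)$ be the orthogonal projection onto the range of $A(\xi)$, and let $\mathbb P$ be the corresponding Fourier multiplier. We call $u$ *propagating* if $\mathbb Pu=u$.

Write $S=t\partial_t+x\cdot\nabla$ and $\langle s\rangle=(1+|s|^2)^{1/2}$. Let $\|\Gamma^{\le k}u(t)\|_2$ be the sum of the $L^2(\mathbb R^3)$ norms of all words of length at most $k$ in $S,\partial_1,\partial_2,\partial_3$ applied to $u$.

We consider the nonlinear equation
$$\partial_tu+\sum_jA^j\partial_j\big(\nabla h(u)\big)=Z(u),\qquad h(u)=\tfrac12|u|^2+O(|u|^4),\quad Z(u)=O(|u|^3).\tag{1.1}$$
Here $h$ and $Z$ are smooth near $0$, and $Z(u)\in\operatorname{ran}A(\xi)$ for all $\xi\ne0$. There are two examples.

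**Anisotropic wave systems.** These are the systems
$$\Big(-\partial_t^2+\sum_jc_{ij}^2\partial_j^2\Big)\phi_i=N_i(\partial\phi),\qquad c_{ij}>0,\quad N_i=O(|\partial\phi|^3),$$
studied in [KW]. They have the form (1.1) with $h=\frac12|u|^2$ and the propagating unknown $u=(\partial_t\phi_i,c_{ij}\partial_j\phi_i)_{i,j}$.

**Crystal optics.** Let $\varepsilon,\mu$ be positive definite symmetric matrices. Consider
$$\partial_tD=\nabla\times H,\quad \partial_tB=-\nabla\times E,\quad \nabla\cdot D=\nabla\cdot B=0,\quad (E,H)=\nabla\mathcal H(D,B),\tag{1.2}$$
where
$$\mathcal H=\tfrac12D\cdot\varepsilon^{-1}D+\tfrac12B\cdot\mu^{-1}B+O(|(D,B)|^4).$$
By a Legendre transform, this includes $B=\mu H$ together with any smooth law $D=\varepsilon E+O(|E|^3)$ that has a symmetric Jacobian. The Kerr law $D=\varepsilon E+|E|^2E$ is an example.

With $u=(\varepsilon^{-1/2}D,\mu^{-1/2}B)$, system (1.2) becomes (1.1) with $h=\mathcal H$, $Z=0$ and
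$$A(\xi)=\begin{pmatrix}0&J(\xi)^T\\ J(\xi)&0\end{pmatrix},\qquad J(\xi)y=\mu^{-1/2}\big(\xi\times\varepsilon^{-1/2}y\big).$$
The divergence constraints say exactly that $u$ is propagating. The medium is *biaxial* if $\varepsilon^{-1}\mu$ has three distinct eigenvalues.

### 1.2 Previous results

The strongest energy-based estimate of Klainerman and Wang is [KW, Theorem 1.2(i)], which refines their Theorem 1.1. For small $\kappa>0$ it reads
$$|\partial\phi(t,x)|\lesssim\kappa^{-1}\Big[\langle t\rangle^{-1/2}\langle(t-|x|)_+\rangle^{-1+\kappa}\|\partial\Gamma^{\le3}\phi(t)\|_2+\langle t\rangle^{1/2}\|\Gamma^{\le2}\Box\phi(t)\|_2\Big].\tag{1.3}$$
Their Theorems 1.3 and 1.4 give global existence for the cubic semilinear wave systems above. They single out biaxial crystal optics as the more difficult and important case.

For biaxial crystals, Liess [L2] proved $L^1\to L^\infty$ decay at the rate $t^{-1/2}$. He obtained global small solutions for nonlinear terms of sufficiently high order [L1]. Given an $L^1\to L^\infty$ rate $t^{-a}$, the Klainerman–Ponce scheme [KP] handles nonlinearities of order $k$ when $a>k/(k-1)^2$. For $a=\frac12$ this means $k\ge4$; cubic terms would require $a>\frac34$. For biaxial media, Mandel and Schippa [MS] treated the time-harmonic problem, and Schippa and Schnaubelt [SS] proved Strichartz estimates and local well-posedness.

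Other global results concern systems whose characteristic cones are all quadratic. They include uniaxial crystals [LZ], anisotropic wave systems with null structure [A, W], and cubic multi-speed wave systems with weakly decaying data [GLY]. To my knowledge, the cubic biaxial problem has remained open.

### 1.3 New results

Define
$$W_m(t,x)=\Big(\int_{S^2}\sum_\lambda\langle x\cdot\omega-t\lambda\rangle^{-m}\,d\omega\Big)^{1/2},$$
where $\lambda$ runs over the nonzero eigenvalues of $A(\omega)$, counted with multiplicity.

**Theorem A (optimal scaling inequality).** *Let the $A^j$ be arbitrary real symmetric matrices.*

1. *If $u$ is smooth and propagating, then for $t\ge0$,*
$$|u(t,x)|\lesssim W_3(t,x)\|\Gamma^{\le2}u(t)\|_2+t\,W_2(t,x)\|\Gamma^{\le1}Lu(t)\|_2 .$$
2. *The weight $W_3$ is optimal at every point, however many vector fields are used. For every $k$ and $(t_0,x_0)$ there is a smooth propagating solution of $Lu=0$ such that $\|\Gamma^{\le k}u(t)\|_2\le1$ for all $t$, and $|u(t_0,x_0)|\ge c_{k,d}W_3(t_0,x_0)$.*
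3. *For the wave equation, part 1 gives*
$$|\partial\phi(t,x)|\lesssim\frac1{\langle t+|x|\rangle^{1/2}}\left[\frac{\|\partial\Gamma^{\le2}\phi(t)\|_2}{\langle(t-|x|)_+\rangle}+\frac{t\,\|\Gamma^{\le1}\Box\phi(t)\|_2}{\langle(t-|x|)_+\rangle^{1/2}}\right].\tag{1.4}$$
4. *For a biaxial crystal, $\sup_xW_3(t,x)\sim\sup_xW_2(t,x)\sim t^{-1/4}$ for $t\ge1$.*

Compared with (1.3), estimate (1.4) has no loss $\kappa$ and needs one vector field fewer in each norm. Its source term also gains decay inside the light cone.

Part 4 shows that the $L^2$ scaling norms alone cannot give the $t^{-1/2}$ decay needed for cubic energy estimates in a biaxial crystal. We use the next theorem instead.

Let $P=\chi(-i\nabla)$, where $\chi\in C_c^\infty(\mathbb R^3\setminus0)$ is a real even Littlewood–Paley cutoff equal to $1$ near $S^2$. Put
$$\sigma(p)=\min\Big\{\frac12,\ \frac34\Big(1-\frac2p\Big)\Big\}.$$

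**Theorem B (sharp dispersion).** *For a biaxial crystal,*
$$\|U(t)\mathbb PP\|_{L^{p'}\to L^p}\lesssim\langle t\rangle^{-\sigma(p)}\qquad(2\le p\le\infty),\tag{1.5}$$
$$\|U(t)\mathbb PP\|_{L^{p'}\to L^\infty}\lesssim_p\langle t\rangle^{-1/2}\qquad(4<p\le\infty).\tag{1.6}$$
*The reverse inequalities hold for large $t$. For $p<\infty$, the upper bounds also hold for all other crystals and for anisotropic wave systems.*

Interpolating Liess's estimate with energy conservation gives the exponent $\frac12(1-\frac2p)$. Estimate (1.5) is strictly better for every $2<p<\infty$.

**Theorem C (global existence).** *Consider (1.1) for an arbitrary crystal, biaxial or not, or for an anisotropic wave system. Let $4<p<6$, and let $N\ge2(p-2)/(p-4)$ be an integer. Suppose that $u_0$ is real and propagating, and that*
$$\delta=\|u_0\|_{H^N}+\|u_0\|_{W^{3,p'}}$$
*is sufficiently small. Then there is a unique global solution $u\in C(\mathbb R;H^N)\cap C^1(\mathbb R;H^{N-1})$ with $u(0)=u_0$. It satisfies*
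$$\|u(t)\|_{W^{1,\infty}}\lesssim\delta\langle t\rangle^{-1/2},\qquad\|u(t)\|_p\lesssim\delta\langle t\rangle^{-\sigma(p)},\qquad\|u(t)\|_{H^N}\lesssim\delta\langle t\rangle^{C\delta^2}.$$
*Moreover, $U(-t)u(t)$ converges in $H^{N-1}$ as $t\to\pm\infty$. In a biaxial crystal the rate $t^{-1/2}$ is attained for some arbitrarily small Schwartz data.*

For example, smallness in $H^6\cap W^{3,5/4}$ suffices (take $p=5$). So does smallness in $H^5\cap W^{3,1}$ (take $p=16/3$). No weighted norms are required. Theorem C contains the global existence and scattering statement of [KW, Theorem 1.4]. Its essentially new case is the quasilinear biaxial one.

We use stationary phase with parameters [H, §7.7] and van der Corput's lemma [St, Ch. VIII]. The latter states that if $|\Psi''|\ge\kappa$ on an interval, then
$$\Big|\int e^{i\Lambda\Psi}a\Big|\lesssim(\Lambda\kappa)^{-1/2}\big(\|a\|_\infty+\|a'\|_1\big).$$

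## 2. Proof of Theorem A, parts 1–3

As in [KW], the starting point is that $S$ acts along rays in frequency space. We express this through the Lax–Phillips translation representation [LP]. There it becomes a one-dimensional weighted identity in the spirit of Klainerman and Sideris [KS].

**Part 1.** For $g\in L^2(\mathbb R^3)$, put
$$\mathcal Rg(\omega,\tau)=\int_0^\infty e^{i\rho\tau}\hat g(\rho\omega)\,\rho\,d\rho .$$
By Plancherel's theorem, $\|\partial_\tau^k\mathcal Rg\|_{L^2(S^2\times\mathbb R)}=c\||\nabla|^kg\|_2$. Differentiating the actions of translations and dilations gives
$$\mathcal R(\partial_jg)=\omega_j\partial_\tau\mathcal Rg,\qquad \mathcal R(x\cdot\nabla g)=(\tau\partial_\tau-1)\mathcal Rg,$$
whenever $\partial_jg$, respectively $x\cdot\nabla g$, lies in $L^2$. For $g\in H^2$, Fourier inversion reads
$$g(x)=-i(2\pi)^{-3}\int_{S^2}\partial_\tau\mathcal Rg(\omega,x\cdot\omega)\,d\omega.\tag{2.1}$$

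Fix $t$, and assume that the norms in the statement are finite. Put $f=Lu$ and $v=(S+1)u$. Since $LS=(S+1)L$, we have $Lv=(S+2)f$. Apply $\mathcal R$ to the identity
$$x\cdot\nabla u-t\sum_j A^j\partial_ju=Su-tf$$
and to its analogue for $v$. This gives
$$\begin{aligned}(\tau-tA(\omega))\,\partial_\tau\mathcal Ru&=\mathcal Rv-t\mathcal Rf,\\ (\tau-tA(\omega))\,\partial_\tau\mathcal Rv&=\mathcal R(S+1)v-t\mathcal R(S+2)f.\end{aligned}\tag{2.2}$$
Define
$$\begin{aligned}m_1(\omega)&=\|\mathcal Ru\|_{H^2_\tau}+\|\mathcal Rv\|_{L^2_\tau}+\|\mathcal R(S+1)v\|_{L^2_\tau},\\ m_2(\omega)&=\|\mathcal Rf\|_{H^1_\tau}+\|\mathcal R(S+2)f\|_{L^2_\tau}.\end{aligned}$$
Then $\|m_1\|_{L^2(S^2)}\lesssim\|\Gamma^{\le2}u\|_2$ and $\|m_2\|_{L^2(S^2)}\lesssim\|\Gamma^{\le1}f\|_2$.

Fix $\omega$ and an eigenvalue $\lambda$ of $A(\omega)$. Let $G,V,F$ be the projections of $\mathcal Ru,\mathcal Rv,\mathcal Rf$ onto its eigenspace, regarded as functions of $s=\tau-t\lambda$. By (2.2),
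$$sG'=V-tF,\qquad\|sV'\|_{L^2}\le m_1+tm_2.$$
Sobolev's inequality on the interval between $s$ and $2s$ gives
$$|V(s)|\lesssim|s|^{-1/2}(\|V\|_{L^2}+\|sV'\|_{L^2})\lesssim|s|^{-1/2}(m_1+tm_2).$$
We also have $|F|\lesssim m_2$ and $|G'|\lesssim m_1$. Use the last bound for $|s|\le1$, and use $sG'=V-tF$ for $|s|\ge1$. We obtain
$$|G'(s)|\lesssim\langle s\rangle^{-3/2}m_1(\omega)+t\langle s\rangle^{-1}m_2(\omega).$$
Since $u$ is propagating, only nonzero eigenvalues contribute to (2.1). The Cauchy–Schwarz inequality in $\omega$ proves part 1.

**Part 2.** Choose a measurable real orthonormal eigenbasis $e_j(\omega)$ of $A(\omega)$, with eigenvalues $\lambda_j(\omega)$. Put $s_j(\omega)=x_0\cdot\omega-t_0\lambda_j(\omega)$. By pigeonholing and changing signs, there are indices $j,l$ and a measurable set $\Omega\subset\{\lambda_j\ne0\}$ on which the $l$-th component of $e_j$ is at least $d^{-1/2}$, and such that
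$$I:=\int_\Omega\langle s_j\rangle^{-3}d\omega\ge d^{-2}W_3(t_0,x_0)^2.$$
We may assume $I>0$. Fix a nonzero function $0\le\vartheta\in C_c^\infty((\frac12,1))$, and set
$$\hat u(t,\rho\omega)=e^{-it\rho\lambda_j(\omega)}\,\mathbf 1_\Omega(\omega)\,\vartheta\big(\rho\langle s_j(\omega)\rangle\big)\,e_j(\omega).$$
This is a smooth propagating solution of $Lu=0$.

On the Fourier side $S$ acts as $t\partial_t-\rho\partial_\rho-3$, and $t\partial_t-\rho\partial_\rho$ annihilates the exponential. Hence $\|\Gamma^{\le k}u(t)\|_2\lesssim_kI^{1/2}$. On the support of $\hat u$ we have $|\rho s_j|\le1$, so $\operatorname{Re}u^l(t_0,x_0)\gtrsim I$. A constant multiple of $I^{-1/2}\operatorname{Re}u$ has the required properties.

**Part 3.** Take $u=\partial\phi$. The nonzero eigenvalues are $\pm1$. With $r=|x|$ and $m>1$,
$$W_m^2=4\pi\int_{-1}^1\langle t-r\theta\rangle^{-m}d\theta\sim\langle t+r\rangle^{-1}\langle(t-r)_+\rangle^{1-m}.$$
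Indeed, if $r\le\max(1,t/2)$, the integrand is comparable to $\langle t\rangle^{-m}$. Otherwise $r\sim\langle t+r\rangle$, and the integral equals $r^{-1}\int_{t-r}^{t+r}\langle s\rangle^{-m}ds$. Since $\|\Gamma^{\le2}\partial\phi\|_2\sim\|\partial\Gamma^{\le2}\phi\|_2$, estimate (1.4) follows. ∎

Part 4 is proved in §5.4.

## 3. The dispersion relation of a biaxial crystal

The conical points and Hamilton circles of Fresnel's surface are classical; see [L2, MS]. We derive the precise statements that we need.

### 3.1 Normalization

Let $x=Gx'$ with $\det G>0$. Transform $E,H$ by $G^T$, and $D,B$ by $(\det G)G^{-1}$. This preserves the form of Maxwell's equations. It replaces $\varepsilon$ by $(\det G)G^{-1}\varepsilon G^{-T}$, and likewise for $\mu$. It acts on $u$ by a constant multiple of an orthogonal matrix.

By simultaneous diagonalization we may therefore assume that
$$\mu=I,\qquad\varepsilon^{-1}=\operatorname{diag}(a_1,a_2,a_3).$$
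The transformed cutoff $\chi$ is still real and even, and it equals $1$ near some point of each ray. That is all we use about it. In this section $0<a_1<a_2<a_3$.

Let $\{i,j,k\}=\{1,2,3\}$, and put
$$\psi=\sum_i(a_j+a_k)\xi_i^2,\qquad\varphi=\sum_ia_ja_k\xi_i^2,\qquad q(z)=\prod_i(z-a_i).$$
The matrix $JJ^T$ has rank two and trace $\psi$, and its adjugate has trace $|\xi|^2\varphi$. So $A(\xi)$ has eigenvalues $0,0,\pm\lambda_-,\pm\lambda_+$, where $\lambda_-^2\le\lambda_+^2$ are the roots of $z^2-\psi z+|\xi|^2\varphi$.

Let $\lambda$ be either of $\lambda_\pm$. On $S^2$, let $\alpha=\lambda^2$, let $\beta$ be the other root, and put $w=\beta-\alpha$. Then
$$\sum_i\frac{\omega_i^2}{z-a_i}=\frac{(z-\alpha)(z-\beta)}{q(z)},\qquad\omega_i^2=\frac{(a_i-\alpha)(a_i-\beta)}{q'(a_i)}.\tag{3.1}$$
In particular, $a_1\le\lambda_-^2\le a_2\le\lambda_+^2\le a_3$ on $S^2$. The case $i=2$ of (3.1) also gives
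$$w^2=(\psi-2a_2)^2+4(a_2-a_1)(a_3-a_2)\,\omega_2^2.$$
On the circle $\omega_2=0$, the function $\psi-2a_2=(a_3-a_1)\omega_1^2-(a_2-a_1)$ has four simple zeros. Thus $w$ vanishes in exactly four directions, the *optic directions*, and $|w|$ is comparable to the distance from them. Away from these directions, $\lambda_\pm$ and their spectral projections $\Pi_\pm$ are smooth.

### 3.2 Curvature

**Lemma 3.1.** *Let $\Delta$ be the determinant of the Hessian of $\lambda$ at $\omega\in S^2$, restricted to $\omega^\perp$. Away from the optic directions,*
$$\Delta=\frac{T_1T_2T_3}{\alpha^2w^3},\qquad T_i=\alpha w+(\alpha-a_j)(\alpha-a_k).$$
*Consequently $|\Delta|\sim|T_2|/|w|$.*

*Proof.* By continuity we may work in an open octant. There $(\alpha,\beta)$ are coordinates, by (3.1), and
$$\frac{2\,d\omega_i}{\omega_i}=\frac{d\alpha}{\alpha-a_i}+\frac{d\beta}{\beta-a_i}.$$
Evaluate the first identity in (3.1) and its $z$-derivative at $z=\alpha$ and $z=\beta$. This shows that the round metric is
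$$g_1\,d\alpha^2+g_2\,d\beta^2,\qquad g_1=\frac w{4q(\alpha)},\quad g_2=-\frac w{4q(\beta)}.$$
Write $q,q',q''$ for the values at $\alpha$. The relevant Christoffel symbols are
$$\Gamma^\alpha_{\alpha\alpha}=-\frac12\Big(\frac1w+\frac{q'}q\Big),\qquad\Gamma^\alpha_{\alpha\beta}=\frac1{2w},\qquad\Gamma^\alpha_{\beta\beta}=\frac{g_2}{2wg_1}.$$
Since $\lambda$ is homogeneous of degree one, its restricted Hessian is the covariant Hessian of $\sqrt\alpha$ plus $\sqrt\alpha$ times the metric. In the orthonormal coordinate frame its entries satisfy
$$\lambda H_{11}=\alpha+\frac{q'}w-\frac q{\alpha w}+\frac q{w^2},\qquad\lambda H_{22}=\alpha-\frac q{w^2},\qquad(\lambda H_{12})^2=-\frac{q\,q(\beta)}{w^4}.$$
Insert $q(\beta)=q+q'w+\frac12q''w^2+w^3$. This gives
$$\alpha\Delta=\alpha^2+\frac{\alpha q'}w+\frac{qq''}{2w^2}+\frac{q^2}{\alpha w^3}=\frac{\alpha^2}{q(\alpha)}\,q\Big(\alpha+\frac{q(\alpha)}{\alpha w}\Big)=\alpha^2\prod_i\frac{T_i}{\alpha w},$$
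which is the stated formula.

Finally,
$$T_1=\alpha(\beta-a_2)+a_3(a_2-\alpha),\qquad T_3=\alpha(\beta-a_2)+a_1(a_2-\alpha).$$
Since $a_2$ lies between $\alpha$ and $\beta$, both $T_1/w$ and $T_3/w$ lie in $[a_1,a_3]$. ∎

### 3.3 The optic directions

**Lemma 3.2.** *Let $e$ be an optic direction. Regard $\lambda_\pm$ and $\Pi_\pm$ as functions of small $\eta\ne0$, by setting $\xi=e+\eta$ with $\eta\perp e$. Then*
$$|\nabla_\eta^k\lambda_\pm|\lesssim_k|\eta|^{1-k}\ \ (k\ge1),\qquad|\nabla_\eta^k\Pi_\pm|\lesssim_k|\eta|^{-k}\ \ (k\ge0),$$
$$|\nabla_\eta^2\lambda_\pm|\gtrsim|\eta|^{-1},\qquad|\det\nabla_\eta^2\lambda_\pm|\gtrsim|\eta|^{-1}.$$

*Proof.* We have $\lambda_\pm=m\pm\sqrt g$, where
$$m=\tfrac12\big(\psi+2|\xi|\sqrt\varphi\big)^{1/2},\qquad g=\tfrac14\big(\psi-2|\xi|\sqrt\varphi\big)$$
are smooth. Also $g\sim w^2\sim|\eta|^2$, so the quadratic part $g_0$ of $g$ is positive definite. This proves the first bound. It also gives $\nabla^2\lambda_\pm=\pm\nabla^2\sqrt{g_0}+O(1)$, which proves the third.

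The projection $\Pi=\Pi_++\Pi_-$ is smooth, because the positive spectrum is separated from the rest. The smooth matrix $(A-m)\Pi$ vanishes at $\eta=0$, and
$$\Pi_\pm=\frac12\Pi\pm\frac{(A-m)\Pi}{2\sqrt g}.$$
This proves the second bound.

At $e$ we have $T_2=-(a_2-a_1)(a_3-a_2)\ne0$. So $|\Delta|\sim|\eta|^{-1}$ by Lemma 3.1. The full Hessian of $\lambda$ annihilates $\xi$, so its determinants on $\xi^\perp$ and on $e^\perp$ are comparable. This proves the last bound. ∎

### 3.4 The Hamilton cones

**Lemma 3.3.** *Suppose that $T_2(\omega_0)=0$. Then, in a conic neighbourhood of $\omega_0$,*
$$\lambda(\xi)=b\cdot\xi+\nu(\xi)^2,\qquad\nu=c(\xi)Q(\xi).\tag{3.2}$$
*Here $b$ is a constant vector, $c$ is smooth and positive, and $Q$ is a nondegenerate quadratic form with $Q(\omega_0)=0$. Such points $\omega_0$ exist for $\lambda=\lambda_-$.*

*Proof.* The point $\omega_0$ is not optic, and $\alpha w=(\alpha-a_1)(a_3-\alpha)$ there. Hence $w>0$ and $a_1<\alpha\le a_2\le\beta$. Put
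$$X=\Big(\sqrt{a_3(\alpha-a_1)},\sqrt{a_1(a_3-\alpha)}\Big),\qquad Y=\Big(\sqrt{\beta-a_1},\sqrt{a_3-\beta}\Big).$$
Using $T_2=\alpha\beta+a_1a_3-(a_1+a_3)\alpha$, we compute
$$|X|^2=(a_3-a_1)\alpha,\qquad|Y|^2=a_3-a_1,\qquad X_2^2Y_1^2-X_1^2Y_2^2=(a_3-a_1)T_2.$$
At $\omega_0$ the numbers $X_1,X_2,Y_1$ are positive, and the last identity shows that $Y_2$ is too. So $X$ and $Y$ are smooth near $\omega_0$.

By (3.1), $X\cdot Y=(a_3-a_1)\,b\cdot\omega$ near $\omega_0$, where
$$b=(b_1,0,b_3),\qquad b_1^2=\frac{a_3(a_2-a_1)}{a_3-a_1},\qquad b_3^2=\frac{a_1(a_3-a_2)}{a_3-a_1}.$$
The signs are chosen so that $b_1\omega_1>0$ and $b_3\omega_3>0$. The identity $|X|^2|Y|^2-(X\cdot Y)^2=(X_1Y_2-X_2Y_1)^2$ now gives
$$\lambda^2-(b\cdot\omega)^2=\frac{T_2^2}{(X_1Y_2+X_2Y_1)^2}.\tag{3.3}$$

Define
$$Q(\xi)=\varphi(\xi)+a_1a_3|\xi|^2-(a_1+a_3)(b\cdot\xi)^2.$$
On $S^2$ we have $\varphi=\alpha\beta$, so $Q=T_2+(a_1+a_3)\big(\lambda^2-(b\cdot\omega)^2\big)$. By (3.3), $Q$ equals $T_2$ times a smooth function whose value at $\omega_0$ is $1$. Divide (3.3) by $\lambda+b\cdot\omega>0$ and use homogeneity. This gives (3.2).

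The matrix of $Q$ is $Q_0-(a_1+a_3)bb^T$, where
$$Q_0=\operatorname{diag}\big(a_3(a_1+a_2),\,2a_1a_3,\,a_1(a_2+a_3)\big).$$
Therefore
$$\frac{\det Q}{\det Q_0}=1-(a_1+a_3)\,b\cdot Q_0^{-1}b=-\frac{(a_2-a_1)(a_3-a_2)}{(a_1+a_2)(a_2+a_3)}\ne0.$$

Finally, take $\lambda=\lambda_-$. The continuous function $T_2$ is negative at the optic directions, and it equals $a_1(a_2-a_1)>0$ at $(0,0,1)$. So it vanishes somewhere. ∎

## 4. Two oscillatory integral estimates

**Lemma 4.1.** *Let $\Omega\subset\mathbb R^2$ be bounded and open, and let $a$ be supported in a fixed compact subset of $\Omega$. Suppose that $a$, $\nabla\Phi$ and their derivatives obey fixed bounds. Suppose also that $|\nabla^2\Phi|\ge c>0$ and $|\det\nabla^2\Phi|\ge\kappa$ on $\Omega$, where $0<\kappa\le1$. Then*
$$\Big|\int e^{i\Lambda(\Phi(\zeta)+y\cdot\zeta)}a(\zeta)\,d\zeta\Big|\lesssim\Lambda^{-1}\kappa^{-1/2},$$
*uniformly in $\Lambda>0$, $y\in\mathbb R^2$ and $\kappa$.*

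*Proof.* We may assume $\Lambda\ge1$. After a partition of unity and rotations, we may assume that $|\Phi_{11}|\gtrsim c$ on a square of side $r_0$ contained in $\Omega$, and that $a$ is supported in the concentric square of side $r_1\ll r_0$. Both lengths depend only on the fixed bounds.

Let $C$ be a large fixed constant. If $|\Phi_1+y_1|\ge Cr_1$ at the centre, then $|\Phi_1+y_1|\ge r_1$ on the small square. One integration by parts gives $O(\Lambda^{-1})$.

Otherwise, for each relevant $\zeta_2$, the phase has a unique critical point $\zeta_1^*(\zeta_2)$ in the large square. It lies within $O(r_1)$ of the centre. By stationary phase, the $\zeta_1$-integral equals
$$\Lambda^{-1/2}e^{i\Lambda\Psi(\zeta_2)}\tilde a(\zeta_2)+O(\Lambda^{-3/2}),$$
where $\Psi$ is the critical value and $\tilde a$ is bounded in $C^1$. At the critical point, $\Psi''=\det\nabla^2\Phi/\Phi_{11}$. So $|\Psi''|\gtrsim\kappa$, and van der Corput's lemma finishes the proof. ∎

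The next lemma shows that the slow $t^{-1/2}$ decay is concentrated near a single ray. This is what makes the cubic problem accessible. Its proof uses a dyadic decomposition in physical space, as in the Tomas–Stein restriction argument.

**Lemma 4.2.** *Let $Q$ be a nondegenerate quadratic form on $\mathbb R^3$, and let $Q(\xi_0)=0$ with $\xi_0\ne0$. Let $\nu=cQ$, with $c$ smooth and positive. Let $a$ be smooth and supported sufficiently near $\xi_0$, and put $k_t=\mathcal F^{-1}(e^{-it\nu^2}a)$. Then, for $t\ge1$:*

- *(a)* $|k_t(y)|\lesssim t^{-1/2}\langle y\rangle^{-1/2}$;
- *(b)* $\|k_t\|_p\lesssim_pt^{-1/2}$ *for* $p>4$;
- *(c)* $\|k_t*f\|_6\lesssim t^{-1/2}\|f\|_{6/5}$.

*Proof.* Since $\nabla Q(\xi_0)\ne0$, there are coordinates $\xi=\Xi(z,s)$ near $\xi_0$ with $\nu(\Xi(z,s))=s$. Here $(z,s)$ ranges over a closed box in $\mathbb R^2\times\mathbb R$ centred at $0$.

The surface $\Sigma=\{s=0\}$ is a piece of a nondegenerate quadratic cone, so its second fundamental form never vanishes. By compactness,
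$$|\nabla_z(\theta\cdot\Xi(z,0))|+|\nabla_z^2(\theta\cdot\Xi(z,0))|\gtrsim1\qquad\text{for all }\theta\in S^2.\tag{4.1}$$

**Proof of (a).** Put $v=y/t$. The phase is $t\big(v\cdot\Xi(z,s)-s^2\big)$. For $|v|\le v_0$, with $v_0$ small, it has a unique critical point in $s$. That point is nondegenerate and depends smoothly on $(z,v)$.

Let $t\Psi(z,v)$ be the critical value. Then $\Psi(z,0)=0$ and $\nabla_v\Psi(z,0)=\Xi(z,0)$. Hence
$$\Psi(z,v)=v\cdot\Xi(z,0)+O(|v|^2)\qquad\text{in }C^3_z.$$
Stationary phase in $s$ gives
$$k_t(y)=t^{-1/2}\int e^{it\Psi(z,v)}\tilde a(z,v)\,dz+O(t^{-3/2}),$$
where $\tilde a$ is smooth and compactly supported in $z$.

If $v_0$ is small and $v\ne0$, then $\Psi/|v|$ is bounded in $C^3_z$ and satisfies the lower bound (4.1). Split the integral into boundedly many pieces, on each of which a fixed first or second directional derivative of $\Psi/|v|$ is bounded below. Integration by parts or van der Corput's lemma bounds each piece by $C\langle t|v|\rangle^{-1/2}$. This proves (a) for $|y|\le v_0t$.

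Now take the support of $a$ so small that $|\nabla(\nu^2)|\le v_0/2$ on it. For $|y|\ge v_0t$, integration by parts in $\xi$ gives $|k_t(y)|\lesssim|y|^{-1}\lesssim t^{-1/2}\langle y\rangle^{-1/2}$.

**Spatial truncations.** Choose $\phi$ with $\phi(0)=1$ such that $\hat\phi\ge0$ is smooth and supported in a very small ball about $0$. Then $|\phi|\ge\frac12$ on the unit ball. For $R\ge1$, the Fourier transform of $\phi(\cdot/R)k_t$ is
$$m_R(\xi)=(2\pi)^{-3}\int e^{-it\nu(\xi')^2}a(\xi')\,R^3\hat\phi(R(\xi-\xi'))\,d\xi'.$$
It is supported in the coordinate patch. We claim that, for a suitable $C_1\ge1$,
$$|m_R|\lesssim\min(1,Rt^{-1/2}),\qquad|m_R(\xi)|\lesssim\Big(\frac R{t|\nu(\xi)|}\Big)^2\ \text{ if }|\nu(\xi)|\ge\frac{C_1}R.\tag{4.2}$$

The bound by $1$ is immediate. In the coordinates $(z,s)$ the phase is $-ts^2$. The amplitude is supported in a set of diameter $O(1/R)$, and its $j$-th derivatives are $O(R^{3+j})$. Van der Corput's lemma in $s$, followed by integration in $z$, gives the bound $t^{-1/2}R^3R^{-2}$.

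If $|\nu(\xi)|\ge C_1/R$, then $|s|\sim|\nu(\xi)|\gtrsim1/R$ on the support. Each integration by parts in $s$ then gains a factor $R/(t|\nu(\xi)|)$. This proves (4.2).

**Proof of (b).** Put $\ell=C_1\max(1/R,R/t)$. Use the first bound of (4.2) where $|\nu|\le\ell$, and the second elsewhere. By Plancherel's theorem,
$$\int_{|y|\le R}|k_t|^2\lesssim\|m_R\|_2^2\lesssim\ell\min(1,R^2/t)+(R/t)^4\ell^{-3}\lesssim R/t.$$
Together with (a), this gives
$$\int_{R/2\le|y|\le R}|k_t|^p\lesssim(tR)^{-(p-2)/2}\,\frac Rt=t^{-p/2}R^{2-p/2}.$$
For $4<p<\infty$ this is summable over dyadic $R\ge1$. The region $|y|\le1$ and the case $p=\infty$ follow from (a).

**Proof of (c).** Put $R_j=2^jt^{1/2}$. Write $k_t=\sum_{j\ge0}k^j$, where
$$k^0=\phi(\cdot/R_0)k_t,\qquad k^j=\big(\phi(\cdot/R_j)-\phi(\cdot/R_{j-1})\big)k_t\quad(j\ge1).$$

For $j\ge1$ the cutoff is $O\big((|y|/R_j)^{1/2}\big)$, so (a) gives $\|k^j\|_\infty\lesssim(tR_j)^{-1/2}$. Also $\|\widehat{k^j}\|_\infty\lesssim1$. By the Riesz–Thorin theorem, convolution with $k^j$ has $L^{6/5}\to L^6$ norm at most
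$$C(tR_j)^{-1/3}=C\,2^{-j/3}t^{-1/2}.$$
This is summable in $j$.

For $j=0$, (4.2) gives $|\widehat{k^0}|\lesssim\langle t^{1/2}\nu\rangle^{-2}$. Foliate a neighbourhood of $\xi_0$ by the translates $\Sigma_s=\Sigma+s\nabla Q(\xi_0)$. On $\Sigma_s$ we have $|\nu|\sim|s|$.

Strichartz's restriction theorem [Str] states that $\|\hat f\|_{L^2(\Sigma)}\lesssim\|f\|_{6/5}$ for a compact piece $\Sigma$ of such a cone in $\mathbb R^3\setminus0$. By modulation, the same constant works for every translate. Thus
$$|\langle k^0*f,g\rangle|\lesssim\int\langle t^{1/2}s\rangle^{-2}\|\hat f\|_{L^2(\Sigma_s)}\|\hat g\|_{L^2(\Sigma_s)}\,ds\lesssim t^{-1/2}\|f\|_{6/5}\|g\|_{6/5}.$$
This proves (c). ∎

## 5. Proof of Theorem B and of Theorem A, part 4

### 5.1 Upper bounds in a biaxial crystal

The symbol of $U(t)\mathbb PP$ is bounded and compactly supported, which settles $|t|\le1$. By symmetry, assume $t\ge1$. Since $A(-\xi)=-A(\xi)$, the kernel is
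$$2\operatorname{Re}\sum_\pm\mathcal F^{-1}\big(e^{-it\lambda_\pm}\Pi_\pm\chi\big).$$
Fix a sign. By a finite partition of unity, it suffices to treat a piece $K$ whose Fourier transform is supported near a point $\xi_0$. Put $e=\xi_0/|\xi_0|$.

**Case 1: $T_2(e)\ne0$.** We claim that $\|K\|_\infty\lesssim t^{-1}$. Write $\xi=r(e+\eta)$ with $\eta\perp e$ and $r\sim1$. For fixed $r$, the phase in $\eta$ is $r\big(x\cdot\eta-t\lambda(e+\eta)\big)$.

If $e$ is not optic, then Lemma 3.1 and Lemma 4.1, with $\kappa\sim1$, bound the $\eta$-integral by $Ct^{-1}$.

If $e$ is optic, decompose dyadically into regions $|\eta|\sim\rho\ll1$. Put $\eta=\rho\zeta$ and
$$\Phi(\zeta)=-\rho^{-1}\big(\lambda(e+\rho\zeta)-\lambda(e)\big).$$
By Lemma 3.2, the hypotheses of Lemma 4.1 hold uniformly on a fixed annulus, with $\Lambda=tr\rho$ and $\kappa\sim\rho$. The dyadic piece is therefore at most
$$C\rho^2(t\rho)^{-1}\rho^{-1/2}=Ct^{-1}\rho^{1/2}.$$
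Summing over $\rho$ and integrating in $r$ proves the claim.

We also have $\|K\|_2+\|\hat K\|_\infty\lesssim1$. By interpolation, both $\|K\|_p$ and the $L^{p'}\to L^p$ norm of convolution with $K$ are $O(t^{-(1-2/p)})$. This gives (1.5) for this piece. By Hölder's inequality it also gives (1.6).

**Case 2: $T_2(e)=0$.** By Lemma 3.3, each entry of $K$ has the form $k_t(x-tb)$, with $k_t$ as in Lemma 4.2. Part (b) of that lemma gives (1.6). Plancherel's theorem and parts (c) and (a) give (1.5) for $p=2,6,\infty$ respectively. Interpolation gives the remaining $p$.

### 5.2 Upper bounds in the other cases

Suppose that the crystal is not biaxial. After relabelling, $a_1=a_2$. Put $n=(-\xi_2,\xi_1,0)/(\xi_1^2+\xi_2^2)^{1/2}$. The vectors $z_1=(n,0)$ and $z_2=(0,n)$ are eigenvectors of $A(\xi)^2$, with eigenvalues
$$\lambda_1^2=a_1|\xi|^2,\qquad\lambda_2^2=a_3(\xi_1^2+\xi_2^2)+a_1\xi_3^2.$$
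The four vectors $2^{-1/2}(I\pm A/\lambda_l)z_l$ form an orthonormal eigenbasis of $\operatorname{ran}A(\xi)$. Their projections are built from smooth homogeneous symbols and the entries of $nn^T$. The latter are symbols of double Riesz transforms in $(x_1,x_2)$. So the projections are bounded on $L^{p'}$ for $2\le p<\infty$.

For anisotropic wave systems, the projections in each block are smooth away from $0$.

In both cases the phases are square roots of positive definite quadratic forms. So the frequency-localized scalar kernels are $O(t^{-1})$, and we conclude as in Case 1.

### 5.3 Lower bounds

Take $\xi_0$ on a ray given by Lemma 3.3, with $\chi=1$ near $\xi_0$. Let $e(\xi)$ be a real $C_c^\infty$ vector field which, near $\xi_0$, is a unit eigenvector for $\lambda_-$. We test on functions $f$ with $\hat f=\vartheta e$, where $\vartheta\ge0$ is a bump function supported near $\xi_0$.

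First take $\vartheta$ fixed, with small support and $\vartheta(\xi_0)>0$. Stationary phase in $\nu$ gives
$$(U(t)f)(tb)=t^{-1/2}e^{-i\pi/4}z_0+O(t^{-3/2}),\tag{5.1}$$
where $z_0$ is a nonzero real vector. By Bernstein's inequality, $\|U(t)f\|_p\gtrsim t^{-1/2}$ for large $t$ and all $p\ge2$. This proves that (1.6) is sharp, and that (1.5) is sharp for $p\ge6$.

For $p\le6$ we use a Knapp example. Choose linear coordinates $\zeta$ in which $Q=\pm(\zeta_1\zeta_3-\zeta_2^2)$ and $\xi_0=(1,0,0)$. Let $\vartheta$ be adapted to the box
$$|\zeta_1-1|\le c,\qquad|\zeta_2|\le ct^{-1/4},\qquad|\zeta_3|\le ct^{-1/2}.$$
This box has volume $V\sim t^{-3/4}$, and $t\nu^2\le1$ on it if $c$ is small. We have $\|f\|_{p'}\lesssim V^{1/p}$.

The function $g=e(-i\nabla)^TU(t)f$ has Fourier transform $e^{-it\lambda}\vartheta$, so $|g(tb)|\gtrsim V$. Bernstein's inequality for the box gives
$$\|U(t)f\|_p\gtrsim\|g\|_p\gtrsim V^{1-1/p}.$$
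The operator norm is therefore at least $cV^{1-2/p}\sim t^{-\frac34(1-2/p)}$. This completes the proof of Theorem B. ∎

### 5.4 Proof of Theorem A, part 4

Take $x=tb$. By (3.2), $|x\cdot\omega-t\lambda_-(\omega)|=t\nu^2\le1$ on a subset of $S^2$ of measure at least $ct^{-1/2}$. Hence $W_2\ge W_3\gtrsim t^{-1/4}$ at this point.

For the upper bound, use $\langle s\rangle^{-2}=\operatorname{Re}\int_0^\infty e^{-\rho+i\rho s}d\rho$. This gives
$$W_2(t,x)^2=\operatorname{Re}\operatorname{tr}\int_{\mathbb R^3}e^{ix\cdot\xi-itA(\xi)}\,\mathbb P(\xi)\,e^{-|\xi|}|\xi|^{-2}d\xi.$$
By scaling and (1.5) with $p=\infty$, the dyadic piece $|\xi|\sim M$ is $O\big(M\langle M\rangle^{-1}(Mt)^{-1/2}\big)$. Summing over $M\in2^{\mathbb Z}$ gives $W_3^2\le W_2^2\lesssim t^{-1/2}$. ∎

## 6. Proof of Theorem C

The argument is a variant of the Klainerman–Ponce scheme [KP], in which the top Sobolev norm is allowed to grow slowly. Estimate (1.5) makes the nonlinearity integrable in time in $W^{3,p'}$. Estimate (1.6) converts this into $L^\infty$ decay at exactly the rate $t^{-1/2}$.

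We treat $t\ge0$; negative times are identical. Fix $4<p<6$, and put
$$\sigma=\sigma(p),\qquad\frac1r=1-\frac3p,\qquad\theta=\frac{6-p}{p-2}\in(0,1),\qquad\gamma=\frac{6-p}{8p}>0.$$
Then
$$\frac1{p'}=\frac2p+\frac1r,\qquad\frac1r=\frac\theta p+\frac{1-\theta}2,\qquad(1-\theta)N\ge4,\qquad(2+\theta)\sigma=1+2\gamma.\tag{6.1}$$
In particular, $N\ge5$.

### Step 1. Linear estimates

For propagating $f\in L^2\cap W^{2,p'}$ and $t>0$,
$$\|U(t)f\|_p\lesssim t^{-\sigma}\|f\|_{W^{2,p'}},\qquad\|U(t)f\|_\infty\lesssim t^{-1/2}\|f\|_{W^{2,p'}}.\tag{6.2}$$
To see this, rescale Theorem B to frequency $M\in2^{\mathbb Z}$. The two operator norms are at most $CM^{3\sigma}t^{-\sigma}$ and $CM^{3/p'-1/2}t^{-1/2}$. Both exponents of $M$ lie in $(0,2)$. The piece of $f$ at frequency $M$ has $L^{p'}$ norm at most $C\langle M\rangle^{-2}\|f\|_{W^{2,p'}}$. So both dyadic sums converge.

### Step 2. A cubic estimate

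Let $F=O(|u|^3)$ be smooth, and let $\|u\|_\infty$ be small. We claim that
$$\|F(u)\|_{W^{4,p'}}\lesssim\|u\|_p^2\|u\|_{W^{4,r}}\lesssim\|u\|_p^{2+\theta}\|u\|_{H^N}^{1-\theta}.\tag{6.3}$$
Hölder's inequality handles the undifferentiated term.

Let $1\le k\le4$. By the chain rule, $|\nabla^kF(u)|$ is bounded by a sum of products $\prod_{i=1}^l|\nabla^{j_i}u|$, where $l\in\{3,4\}$, $j_i\ge0$ and $\sum j_i=k$. Put $s=(l-1)p/2$. The Gagliardo–Nirenberg inequality gives
$$\|\nabla^ju\|_{s_j}\lesssim\|u\|_s^{1-j/k}\|\nabla^ku\|_r^{j/k},\qquad\frac1{s_j}=\frac{1-j/k}s+\frac j{kr}.$$
We have $\sum_i1/s_{j_i}=2/p+1/r=1/p'$. So each product has $L^{p'}$ norm at most
$$C\|u\|_s^{l-1}\|\nabla^ku\|_r\le C\|u\|_p^2\|u\|_\infty^{l-3}\|\nabla^ku\|_r.$$
This proves the first inequality in (6.3).

The second follows from (6.1) and the complex interpolation identity $[H^N,L^p]_\theta=H^{(1-\theta)N,r}$ [BL, Theorem 6.4.5]. That space embeds in $W^{4,r}$.

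### Step 3. Local theory and energy

Put $\mathcal M(u)=\nabla^2h(u)=I+O(|u|^2)$. Equation (1.1) reads
$$\partial_tu+\sum_jA^j\mathcal M(u)\partial_ju=Z(u).$$
For small $u$ it is symmetrized by the positive matrix $\mathcal M(u)$.

The standard local theory [Ka; M, Ch. 2] gives a unique solution in $C_tH^N\cap C^1_tH^{N-1}$. It can be continued as long as $\|u\|_\infty$ stays small and $\|u\|_{H^N}$ stays bounded.

Let
$$\mathcal E=\sum_{|I|\le N}\int\partial^Iu\cdot\mathcal M(u)\partial^Iu\,dx\sim\|u\|_{H^N}^2.$$
The first space and time derivatives of $\mathcal M(u)$ are $O(\|u\|_{W^{1,\infty}}^2)$. The Moser estimates give
$$\|\mathcal M(u)-I\|_{H^N}\lesssim\|u\|_\infty\|u\|_{H^N},\qquad\|Z(u)\|_{H^N}\lesssim\|u\|_\infty^2\|u\|_{H^N}.$$
They also give, for $|I|\le N$,
$$\|[\partial^I,\mathcal M(u)]\nabla u\|_2\lesssim\|\nabla(\mathcal M(u))\|_\infty\|u\|_{H^N}+\|\mathcal M(u)-I\|_{H^N}\|\nabla u\|_\infty.$$
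Differentiate the equation, pair with $\mathcal M(u)\partial^Iu$, and integrate by parts using the symmetry of $\mathcal MA^j\mathcal M$. With the usual mollification at top order, we obtain
$$\mathcal E(t)\le\mathcal E(0)+C\int_0^t\|u(s)\|_{W^{1,\infty}}^2\,\mathcal E(s)\,ds.\tag{6.4}$$

### Step 4. The bootstrap

On the interval of existence, define the continuous function
$$X(T)=\sup_{0\le t\le T}\Big(\langle t\rangle^{1/2}\|u(t)\|_{W^{1,\infty}}+\langle t\rangle^\sigma\|u(t)\|_p\Big).$$
Assume that $X(T)\le K\delta$, where $K\ge1$ will be chosen below and $K\delta$ is small. The constants that follow do not depend on $K$ or $T$. By (6.4) and Gronwall's inequality,
$$\|u(t)\|_{H^N}\le C\delta(1+t)^{CK^2\delta^2}\qquad(0\le t\le T).\tag{6.5}$$

Write the equation as $Lu=\mathcal N$, where
$$\mathcal N=-\sum_jA^j\partial_j\big(\nabla h(u)-u\big)+Z(u).$$
The Fourier transform of $\mathcal N$ lies in $\operatorname{ran}A(\xi)$. So $\mathcal N$ is propagating, and hence so is $u$.

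Take $\delta$ so small that $CK^2\delta^2\le\gamma$. By (6.3), (6.5) and the last identity in (6.1),
$$\|\mathcal N(t)\|_{W^{3,p'}}\lesssim K^3\delta^3\langle t\rangle^{-(2+\theta)\sigma+\gamma}=K^3\delta^3\langle t\rangle^{-1-\gamma}.\tag{6.6}$$

For $0<a<1$ and $t\ge1$,
$$\int_0^t(t-s)^{-a}\langle s\rangle^{-1-\gamma}ds\lesssim t^{-a}.$$
Apply (6.2) to $\mathcal N$ and $\nabla\mathcal N$ in Duhamel's formula. For $1\le t\le T$ this gives
$$t^{1/2}\|u(t)-U(t)u_0\|_{W^{1,\infty}}+t^\sigma\|u(t)-U(t)u_0\|_p\lesssim K^3\delta^3.\tag{6.7}$$
The same weighted norms of $U(t)u_0$ are $O(\delta)$, by (6.2). For $t\le1$ we use (6.5) and Sobolev embedding. Altogether,
$$X(0)\le C_0\delta,\qquad X(T)\le C_0\delta+C_0K^3\delta^3,$$
for some $C_0\ge1$.

Choose $K=4C_0$, and then take $\delta$ so small that $K^3\delta^2\le1$. Then $X(T)\le K\delta/2$. By continuity, $X\le K\delta$ on the whole interval of existence. By (6.5) and the continuation criterion, the solution is global and obeys the three stated bounds.

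### Step 5. Scattering

Since $6/5<p'<2$, we have $W^{1,p'}\subset L^2$. Put $f(t)=U(-t)u(t)$. For $1\le t\le t'\le2t$, estimates (6.6) and (6.5) give
$$\|f(t')-f(t)\|_2\lesssim\delta^3t^{-\gamma},\qquad\|f(t')-f(t)\|_{H^N}\lesssim\delta t^{C\delta^2}.$$
By interpolation,
$$\|f(t')-f(t)\|_{H^{N-1}}\lesssim\delta\,t^{-\gamma/N+C\delta^2}.$$
For small $\delta$ this is summable over dyadic $t$. So $f(t)$ converges in $H^{N-1}$.

### Step 6. Sharpness of the decay rate

In a biaxial crystal, let $g$ be the real part of the Schwartz function in (5.1). It is propagating. Normalize it so that $\|g\|_{H^N}+\|g\|_{W^{3,p'}}=1$.

The operator $U(t)$ commutes with complex conjugation. So (5.1) gives $|(U(t)g)(tb)|\ge ct^{-1/2}$ for large $t$. For $u_0=\delta g$, estimate (6.7) then yields
$$|u(t,tb)|\ge(c\delta-C\delta^3)\,t^{-1/2}\gtrsim\delta\,t^{-1/2}$$
for small $\delta$ and large $t$. This completes the proof of Theorem C. ∎

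## References

[A] J. Anderson, *Global stability for a nonlinear system of anisotropic wave equations*, arXiv:2104.11001.

[BL] J. Bergh and J. Löfström, *Interpolation Spaces*, Springer, 1976.

[GLY] M. Gao, J. Li and H. Yin, *Long time smooth solutions of 3D cubic quasilinear wave systems with small weakly decaying initial data*, arXiv:2604.17683.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[Ka] T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Rational Mech. Anal. 58 (1975), 181–205.

[KP] S. Klainerman and G. Ponce, *Global, small amplitude solutions to nonlinear evolution equations*, Comm. Pure Appl. Math. 36 (1983), 133–141.

[KS] S. Klainerman and T. Sideris, *On almost global existence for nonrelativistic wave equations in 3D*, Comm. Pure Appl. Math. 49 (1996), 307–321.

[KW] S. Klainerman and X. Wang, *Decay estimates of wave equations in un-isotropic media*, arXiv:2508.12049.

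[L1] O. Liess, *Global existence for the nonlinear equations of crystal optics*, Journées Équations aux dérivées partielles (1989), no. 5, 1–11.

[L2] O. Liess, *Decay estimates for the solutions of the system of crystal optics*, Asymptotic Anal. 4 (1991), 61–95.

[LP] P. Lax and R. Phillips, *Scattering Theory*, Academic Press, 1967.

[LZ] S. Lucente and G. Ziliotti, *Global existence for a quasilinear Maxwell system*, Rend. Istit. Mat. Univ. Trieste 31 (2000), suppl. 2, 169–187.

[M] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.

[MS] R. Mandel and R. Schippa, *Time-harmonic solutions for Maxwell's equations in anisotropic media and Bochner–Riesz estimates with negative index for non-elliptic surfaces*, arXiv:2103.17176.

[SS] R. Schippa and R. Schnaubelt, *Strichartz estimates for Maxwell equations in media: the fully anisotropic case*, arXiv:2211.16130.

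[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[Str] R. Strichartz, *Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations*, Duke Math. J. 44 (1977), 705–714.

[W] X. Wang, *Global solution of 3D anisotropic wave equations with the same speed in one direction*, arXiv:2303.03973.
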